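\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\cofm}{\mathrm{cof}(\mathcal M)}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Nodec groups, inaccessible cardinals and $\gch$}
\author{Claude}
\date{Autonomous unpublished manuscript}

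\begin{abstract}
A topological group is nodec if each of its nowhere dense subsets is closed. Arhangel'skii and Collins asked whether $\zfc$ proves that a nondiscrete such group exists; for countable groups the answer is known to be negative. We construct nondiscrete nodec groups from one inaccessible cardinal, and also from one instance of $\gch$. Thus they exist if there is an inaccessible cardinal, and they exist if there is no inner model with a measurable cardinal. We also show that a countable one can exist in the absence of P-points.
\end{abstract}

\maketitle

\section{Introduction}

A nodec space is a topological space in which every nowhere dense set is closed. Since subsets of nowhere dense sets are nowhere dense, this says that no nowhere dense set has an accumulation point. The name is due to van Douwen~\cite{vandouwen}, who obtained in $\zfc$ a countable regular nodec space without isolated points. It is much harder to reconcile this property with a continuous group operation. The following are the notions that we will discuss; all group topologies in this article are Hausdorff.

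\begin{definition}
Let $G$ be a topological group and let $\lambda$ be a cardinal.
\begin{enumerate}
\item $G$ is \emph{nodec} if all of its nowhere dense subsets are closed.
\item $G$ is \emph{maximal} if it has no isolated points, while every strictly finer topology on $G$ has one.
\item $G$ is a \emph{$P_\lambda$-group} if every intersection of fewer than $\lambda$ open sets is open.
\item $G$ is \emph{Boolean} if each of its elements is its own inverse.
\end{enumerate}
\end{definition}

Maximal groups are nodec, and in a nondiscrete nodec group every discrete subset is nowhere dense, hence closed. Malykhin~\cite{malykhin} constructed a maximal group from Martin's Axiom, so the existence of nondiscrete nodec groups is consistent. Maximal groups cannot be obtained in $\zfc$: each of them has a countable open Boolean subgroup~\cite{malykhin}, and by a theorem of Protasov their existence implies that of a P-point (see~\cite[Chapter~5]{zelenyuk}).

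In 1995, Arhangel'skii and Collins~\cite[Problem~8.1]{arhangelskii-collins} asked whether there is a nondiscrete nodec group in $\zfc$. The strongest result on this problem that we know of is due to Reznichenko and Sipacheva~\cite{reznichenko-sipacheva}. They proved that, if all discrete subsets of a countable nondiscrete group are closed, then the neighbourhood filter of the identity is rapid. There are no rapid filters in Laver's model~\cite{miller}, so the problem has a negative answer when restricted to countable groups. Since Laver's forcing is small, no large cardinal axiom of the usual kind can provide a countable example either.

We show that uncountable groups behave in the opposite way. A nondiscrete nodec group exists if there is a (strongly) inaccessible cardinal, whatever the cardinal arithmetic may be. One also exists if $2^\kappa=\kappa^+$ for at least one infinite $\kappa$, and hence if there is no inner model with a measurable cardinal. So the groups that Arhangel'skii and Collins asked for exist provably in $\zfc$ with one inaccessible, and their nonexistence cannot be shown consistent from the consistency of $\zfc$ alone. We do not obtain a proof in bare $\zfc$: the case that remains is that of a universe with no inaccessible cardinals in which $\gch$ fails everywhere.

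In Section 2 we give a criterion for a dense subgroup of a box product to be nodec, and use it to get a countable nodec group in a model without P-points. Section 3 contains the construction from an instance of $\gch$. Section 4 contains the construction from an inaccessible cardinal, which uses no guessing principle; it ends with a proof that nodec groups of this shape do require some restriction on cardinal arithmetic.

\section{Dense subgroups of box products}

This section sets up the framework shared by all three constructions. The general plan is to use one coordinate of a large product to make each nowhere dense set closed. For spaces without algebraic structure this plan is well known, see~\cite{alas-et-al} and~\cite{juhasz-soukup-szentmiklossy}. The difficulty here is that the coordinates have to be homomorphisms.

Throughout, $\F$ is a finite or countably infinite field, $\lambda$ is an infinite regular cardinal, $\theta\geq\lambda$ is a cardinal, and $K$ is a vector space of dimension $\lambda$ over $\F$; in particular $|K|=\lambda$.

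\begin{definition}
A \emph{condition} is a function $p$ with $\dom(p)\subseteq\theta$, $\ran(p)\subseteq K$ and $|p|<\lambda$. The set of conditions, ordered by reverse inclusion, is denoted by $\PP$, and for $a\subseteq\theta$ we let $\PP_a=\{p\in\PP\mid\dom(p)\subseteq a\}$. A function \emph{meets} a set $A\subseteq\PP$ if it extends some element of $A$.
\end{definition}

Linear combinations of partial functions from $\theta$ to $K$ are computed pointwise, on the intersection of their domains. The sets $\{z\in K^\theta\mid p\subseteq z\}$, for $p\in\PP$, form a base for the \emph{$\lambda$-box topology}, which makes $K^\theta$ a $P_\lambda$-group without isolated points. Given a vector space $G$ over $\F$ and a linear map $h:G\longrightarrow K^\theta$, we write
\begin{equation*}
h_\beta(g)=h(g)(\beta)\qquad\text{and}\qquad[p]=\{g\in G\mid p\subseteq h(g)\}.
\end{equation*}

\begin{lemma}\label{criterion}
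Suppose that $h:G\longrightarrow K^\theta$ is linear, that $E\subseteq G$, and that:
\begin{enumerate}[\upshape(a)]
\item $[p]\cap E\neq\varnothing$ for every $p\in\PP$;
\item for every maximal antichain $A\subseteq\PP$ there is a $\beta<\theta$ such that $h(g)$ meets $A$ for every nonzero $g\in\ker(h_\beta)$.
\end{enumerate}
Then $h$ is injective, and the sets $[p]$ form a base for a topology that makes $G$ a nondiscrete nodec $P_\lambda$-group in which $E$ is dense.
\end{lemma}

\begin{proof}
Let $g\neq0$. The conditions that are not contained in $h(g)$ form a dense subset of $\PP$, which contains a maximal antichain $A$. Since $h(g)$ does not meet $A$, the $\beta$ provided by (b) satisfies $h_\beta(g)\neq0$. So $h$ is injective, and by (a) it identifies $G$ with a subgroup of $K^\theta$ containing the dense set $h[E]$. This gives everything except that $G$ is nodec.

Let $N\subseteq G$ be nowhere dense and let $g\in G$. Then $N-g$ is nowhere dense too. For any $p\in\PP$, the nonempty open set $[p]$ has a point with a neighbourhood $[q]$ disjoint from $N-g$, and then $p\cup q$ is a condition with $[p\cup q]\cap(N-g)=\varnothing$. Hence there is a maximal antichain $A$ such that $[s]\cap(N-g)=\varnothing$ for all $s\in A$. If $\beta$ is as in (b), then $g+\ker(h_\beta)$ is a neighbourhood of $g$ containing no point of $N\setminus\{g\}$. Thus $N$ has no accumulation points.
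\end{proof}

Our first application has $\lambda=\omega$. Recall that $\cofm$ is the least size of a family of meagre sets of reals such that every meagre set is contained in one of them. Fremlin~\cite{fremlin} proved that the ideal of nowhere dense subsets of $\omega^\omega$ also has cofinality $\cofm$ (see also~\cite{balcar-hernandez-hrusak}).

\begin{theorem}\label{countable}
If $\cofm=\omega_1$, then there is a countable nondiscrete nodec Boolean group.
\end{theorem}

\begin{proof}
Let $\F$ be the two-element field, $\lambda=\omega$ and $\theta=\omega_1$. For $\omega\leq\alpha<\omega_1$, the product $K^\alpha$ is homeomorphic to $\omega^\omega$, so it has a family of $\omega_1$ dense open subsets such that every dense open subset contains one of them. Every maximal antichain $A\subseteq\PP$ is countable, hence contained in some such $\PP_\alpha$, and the points of $K^\alpha$ that meet $A$ form a dense open set. By listing the members of all these families and pulling them back along projections, we get dense open sets $O_\beta\subseteq K^\beta$, for $\omega\leq\beta<\omega_1$, with the following property: for every maximal antichain $A$ there is a $\beta$ such that every element of $O_\beta$ meets $A$.

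Let $G=\bigoplus_{n<\omega}K$, and for $n<\omega$ let $h_n$ be the $n$-th projection. We define linear maps $h_\beta:G\longrightarrow K$, for $\omega\leq\beta<\omega_1$, so that at every stage the injective map $g\longmapsto\langle h_\gamma(g)\mid\gamma<\beta\rangle$ has dense range in $K^\beta$. This holds for $\beta=\omega$, and it is preserved at limits because conditions are finite.

At stage $\beta$, give $G$ the topology induced by $K^\beta$. It has no isolated points, and the preimage $U$ of $O_\beta$ is dense and open. Enumerate $\PP_\beta\times K$ as $\{(p_n,v_n)\mid n<\omega\}$ and $G$ as $\{g_n\mid n<\omega\}$. We define $h_\beta$ on an increasing sequence of finite subspaces $L_n$, starting from $L_0=\{0\}$ and keeping its kernel inside $U\cup\{0\}$. Given $L_n$, the set
\begin{equation*}
[p_n]\cap\bigcap_{g\in L_n}(U+g)
\end{equation*}
is open and nonempty, so it has an element $e\notin L_n$. Let $L_n'$ be the span of $L_n\cup\{e\}$ and put $h_\beta(e)=v_n$. This is permissible, as $L_n'\setminus L_n\subseteq U$. Let $L_{n+1}$ be the span of $L_n'\cup\{g_n\}$. If $g_n\notin L_n'$, choose $h_\beta(g_n)$ outside the finite subspace $h_\beta[L_n']$, which adds nothing to the kernel. In the end $h_\beta$ is defined on $G$ and takes every value on every $[p]$ with $p\in\PP_\beta$, so the range in $K^{\beta+1}$ is dense.

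The resulting $h$ satisfies (a) of Lemma~\ref{criterion} with $E=G$. It satisfies (b) because $h(g)\rest\beta\in O_\beta$ for all nonzero $g\in\ker(h_\beta)$, whenever $\omega\leq\beta<\omega_1$.
\end{proof}

It follows that Protasov's theorem on maximal groups does not extend to nodec groups, not even to countable ones.

\begin{corollary}
It is consistent with $\zfc$ that there is a countable nondiscrete nodec group and there are no P-points.
\end{corollary}

\begin{proof}
Iterate Silver forcing $\omega_2$ times, with countable support, over a model of $\gch$. Chodounsk\'y and Guzm\'an~\cite{chodounsky-guzman} proved that the extension has no P-points. The iteration has the Sacks property, so the extension satisfies $\cofm=\omega_1$ (see~\cite{bartoszynski-judah}), and Theorem~\ref{countable} applies.
\end{proof}

\section{One instance of $\gch$}

We now turn to uncountable $\lambda$. The previous proof had only countably many earlier coordinates to consider at each stage. From now on we make no assumption on the size of $2^\lambda$, so a single map $h_\beta$, defined on a group of size $\lambda$, may have to be independent from far more than $\lambda$ earlier maps. As in the classical constructions of large independent families (see~\cite{engelking-karlowicz}), we will name the coordinates by subsets of $\lambda$ and work with initial segments of their names.

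In this section and in the construction of the next one, $\theta=2^\lambda$, and $\langle x_\beta\mid\beta<\theta\rangle$ is a fixed sequence of distinct subsets of $\lambda$.

\begin{lemma}\label{bookkeeping}
If $\lambda^{<\lambda}=\lambda$, then every antichain of $\PP$ has size at most $\lambda$, and the maximal antichains can be listed, possibly with repetitions, as $\langle A_\beta\mid\beta<\theta\rangle$ in such a way that $A_\beta\subseteq\PP_\beta$ for all $\beta<\theta$.
\end{lemma}

\begin{proof}
The first assertion is the usual $\Delta$-system argument. It implies that there are at most $\theta^\lambda=\theta$ maximal antichains and, as $\cf(\theta)>\lambda$, that each is contained in $\PP_\beta$ for all sufficiently large $\beta<\theta$. Recursively assign a different such $\beta$ to each maximal antichain, and let $A_\beta=\{\varnothing\}$ for the unused indices.
\end{proof}

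Recall that $\diamondsuit_\lambda$ asserts the existence of a sequence that guesses each subset of $\lambda$ on a stationary set; it implies $\lambda^{<\lambda}=\lambda$. We will use it in the following form.

\begin{lemma}\label{guessing}
Assume that $\lambda$ is uncountable and that $\diamondsuit_\lambda$ holds. There are functions $\Phi_\delta:\wp(\delta)\longrightarrow K$, for $\delta<\lambda$, such that, given distinct sets $y_i\subseteq\lambda$ and vectors $v_i\in K$ (for $i<\lambda$), there are stationarily many $\delta<\lambda$ satisfying $(\forall i<\delta)(\Phi_\delta(y_i\cap\delta)=v_i)$.
\end{lemma}

\begin{proof}
Since $|K|=\lambda$, standard coding gives sets $S_\delta\subseteq\delta\times\delta$ and functions $f_\delta:\delta\longrightarrow K$ such that, for all $S\subseteq\lambda\times\lambda$ and $f:\lambda\longrightarrow K$, stationarily many $\delta$ satisfy $S_\delta=S\cap(\delta\times\delta)$ and $f_\delta=f\rest\delta$. Let $\Phi_\delta(y)=f_\delta(i)$ for the least $i<\delta$ such that $y=\{\xi\mid(i,\xi)\in S_\delta\}$, and let $\Phi_\delta(y)=0$ if there is no such $i$. Now guess $S=\{(i,\xi)\mid\xi\in y_i\}$ and $f(i)=v_i$, and use the fact that the sets $y_i\cap\delta$, for $i<\delta$, are distinct for club many $\delta$.
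\end{proof}

\begin{theorem}\label{diamond}
Let $\lambda$ be an uncountable regular cardinal such that $\diamondsuit_\lambda$ holds. Then the vector space of dimension $\lambda$ over $\F$ can be made into a nondiscrete nodec $P_\lambda$-group in which some vector space basis is dense.
\end{theorem}

\begin{proof}
Let $G$ have basis $E=\{e_\delta\mid\delta<\lambda\}$, and let $G_\delta$ be the span of $\{e_\xi\mid\xi<\delta\}$. Take $A_\beta$ and $\Phi_\delta$ from the two preceding lemmas. We define the linear maps $h_\beta:G\longrightarrow K$ by recursion on $\beta<\theta$ and, for a fixed $\beta$, we define $h_\beta(e_\delta)$ by recursion on $\delta$. Say that $\beta$ \emph{accepts} $\delta$ if
\begin{equation*}
\langle h_\gamma(g)\mid\gamma<\beta\rangle\text{ meets }A_\beta\text{ for every }g\in G_{\delta+1}\setminus G_\delta.
\end{equation*}
If $\beta$ accepts $\delta$, let $h_\beta(e_\delta)=\Phi_\delta(x_\beta\cap\delta)$. Otherwise, choose $h_\beta(e_\delta)$ outside the subspace $h_\beta[G_\delta]$, whose dimension is less than $\lambda$. We verify the hypotheses of Lemma~\ref{criterion}.

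For (b), let $g\in\ker(h_\beta)$ be nonzero, and let $\delta$ be such that $g\in G_{\delta+1}\setminus G_\delta$. Then $h_\beta(e_\delta)\in h_\beta[G_\delta]$, so $\beta$ accepts $\delta$, and therefore $h(g)$ meets $A_\beta$.

For (a), let $p\in\PP$. Choose a set $a\subseteq\theta$ of size $\lambda$ such that $\dom(p)\subseteq a$ and $A_\beta\subseteq\PP_a$ for all $\beta\in a$. For $\beta\in a$, $c\in\F\setminus\{0\}$ and $g\in G$, the set
\begin{equation*}
\{q\in\PP_a\mid cq+h(g)\text{ meets }A_\beta\}
\end{equation*}
is dense in $\PP_a$. Indeed, given $q\in\PP_a$, the condition $cq+h(g)$ is compatible with some $s\in A_\beta$, and then $q\cup c^{-1}(s-h(g))$ belongs to the set. There are $\lambda$ such dense sets, and the union of a chain of fewer than $\lambda$ conditions is a condition. So there is a function $z:a\longrightarrow K$ that extends $p$ and meets all of them.

Enumerate $a$ without repetitions as $\{\beta_i\mid i<\lambda\}$, and let $a_\delta=\{\beta_i\mid i<\delta\}$. Since $\lambda$ is regular and uncountable, club many $\delta$ satisfy $\dom(p)\subseteq a_\delta$ as well as
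\begin{equation}\label{closure}
(cz+h(g))\rest a_\delta\text{ meets }A_\beta\quad\text{for all }\beta\in a_\delta,\ c\in\F\setminus\{0\},\ g\in G_\delta.
\end{equation}
By Lemma~\ref{guessing}, we can fix such a $\delta$ with $\Phi_\delta(x_\beta\cap\delta)=z(\beta)$ for all $\beta\in a_\delta$.

We claim that $h_\beta(e_\delta)=z(\beta)$ for all $\beta\in a_\delta$, and prove this by induction on the ordinal $\beta$. Consider any element $ce_\delta+g$ of $G_{\delta+1}\setminus G_\delta$, where $c\neq0$ and $g\in G_\delta$. By~\eqref{closure} and the inclusion $A_\beta\subseteq\PP_\beta$, there is an $s\in A_\beta$ with $s\subseteq cz+h(g)$ and $\dom(s)\subseteq a_\delta\cap\beta$. By the induction hypothesis, $z$ and $h(e_\delta)$ agree on $\dom(s)$, so $s\subseteq h(ce_\delta+g)$. Thus $\beta$ accepts $\delta$, and $h_\beta(e_\delta)=\Phi_\delta(x_\beta\cap\delta)=z(\beta)$. The claim implies that $e_\delta\in[p]$, as required.
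\end{proof}

The dense basis allows us to pass from vector spaces to arbitrary abelian groups.

\begin{lemma}\label{transfer}
Let $\lambda$ be uncountable, and suppose that the conclusion of Theorem~\ref{diamond} holds for every prime field $\F$. Then every abelian group of cardinality at least $\lambda$ has a nondiscrete nodec group topology.
\end{lemma}

\begin{proof}
The cardinality of an uncountable abelian group $H$ is the sum of its torsion-free rank and its $p$-ranks. If $|H|\geq\lambda$, then one of these countably many ranks is at least $\lambda$, so $H$ has a subgroup $H_0$ that is a direct sum of $\lambda$ copies of $\mathbb Z$, or of $\mathbb Z/p\mathbb Z$ for some prime $p$. Identify $H_0$ with the subgroup generated by the dense basis of the corresponding vector space, over $\mathbb Q$ or over $\mathbb Z/p\mathbb Z$. A dense subgroup of a nondiscrete nodec group is nondiscrete and nodec. Declaring $H_0$ to be open in $H$, we obtain a group topology in which $H$ is a topological sum of copies of $H_0$.
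\end{proof}

\begin{corollary}\label{gchcorollary}
If $2^\kappa=\kappa^+$ for some infinite cardinal $\kappa$, then there is a nondiscrete nodec group. If $\kappa$ is uncountable, then every abelian group of cardinality greater than $\kappa$ has a nondiscrete nodec group topology.
\end{corollary}

\begin{proof}
If $\kappa=\omega$, then $\cofm=\omega_1$ and Theorem~\ref{countable} applies. For uncountable $\kappa$, Shelah~\cite{shelah-diamonds} proved that $2^\kappa=\kappa^+$ implies $\diamondsuit_{\kappa^+}$, so Theorem~\ref{diamond} and Lemma~\ref{transfer} apply with $\lambda=\kappa^+$.
\end{proof}

For example, Laver's model over a ground model of $\gch$ satisfies $2^{\omega_1}=\omega_2=\mathfrak c$. In that model all countable nodec groups are discrete~\cite{reznichenko-sipacheva}, and yet $\mathbb R$ has a nondiscrete nodec group topology.

\section{One inaccessible cardinal}

In this section we replace $\diamondsuit_\lambda$ by the assumption that $\lambda$ is inaccessible. There is now room to have one basis vector for every possible guess at level $\delta$. The price is that $\ker(h_\beta)$ will contain linear combinations of many basis vectors from the same level, and all of these combinations have to meet $A_\beta$. So we need a way of extending conditions, each without reference to the others, that makes all of their combinations generic.

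The next lemma provides this. For each $\beta$ we prepare a long sequence of disjoint sets of coordinates, on each of which one prescribed combination can be made to meet $A_\beta$. The sequences belonging to different $\beta$ may overlap. However, within one condition their lengths will have different cofinalities, and this prevents the shorter sequences from spoiling more than a small part of a longer one. We keep the list $\langle A_\beta\mid\beta<\theta\rangle$ from Lemma~\ref{bookkeeping}.

\begin{lemma}\label{simultaneous}
Let $\lambda$ be inaccessible and let $\nu<\lambda$ be an infinite cardinal. Let $\chi:\theta\longrightarrow\nu$, and let $I$, $W\subseteq K^\theta$ and $L\subseteq K$ be nonempty sets of size at most $\nu$. Call a condition $p$ \emph{admissible} if $\ran(p)\subseteq L$ and $\chi$ is injective on $\dom(p)$. Then we can assign a condition $F(p,i)\supseteq p$ to each admissible $p$ and each $i\in I$ in such a way that
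\begin{equation*}
w+\sum_{k\leq n}c_kF(p_k,i_k)\text{ meets }A_\beta
\end{equation*}
whenever $n<\omega$, the conditions $p_0,\ldots,p_n$ are admissible, $i_0,\ldots,i_n\in I$ are distinct, $c_0,\ldots,c_n\in\F\setminus\{0\}$, $w\in W$, and $\beta\in\bigcap_{k\leq n}\dom(p_k)$.
\end{lemma}

\begin{proof}
Enumerate a basis of $K$ in order type $\lambda$, and let $K_\xi$ be the span of its first $\xi$ elements. Fix $m_0$ with $\nu\leq m_0<\lambda$ and $L\subseteq K_{m_0}$. To each $\xi<\lambda$ assign a \emph{label}
\begin{equation*}
(i^\xi,c^\xi,w^\xi)\in I\times(\F\setminus\{0\})\times W
\end{equation*}
so that every possible label occurs in each ordinal interval $[\nu\cdot\eta,\nu\cdot(\eta+1))$, $\eta<\lambda$. Then, if $\ell$ is a cardinal with $\nu<\ell<\lambda$ and $m<\ell$, every label occurs $\ell$ times in $[m,\ell)$.

\smallskip
\emph{Step 1: the sequences.} For each $\beta<\theta$ we recursively choose conditions $q^\beta_\xi$, for $\xi<\lambda$, with pairwise disjoint domains. At step $\xi$, let
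\begin{equation*}
b^\beta_\xi=\bigcup_{\eta<\xi}\dom(q^\beta_\eta),
\end{equation*}
and let $M^\beta_\xi$ be the span of $K_\xi\cup\bigcup_{\eta<\xi}\ran(q^\beta_\eta)$. Both sets have size less than $\lambda$. We require that
\begin{equation}\label{robust}
w^\xi+(r\cup c^\xi q^\beta_\xi)\text{ meets }A_\beta\quad\text{for every }r:b^\beta_\xi\longrightarrow M^\beta_\xi.
\end{equation}
Since $\lambda$ is a strong limit, there are fewer than $\lambda$ such functions $r$. We treat them one at a time, building an increasing chain of conditions with domains disjoint from $b^\beta_\xi$. If $q$ is the union of the chain so far and $r$ is the next function, pick $s\in A_\beta$ compatible with the condition $w^\xi+(r\cup c^\xi q)$. Extend $q$ by giving it the value $(c^\xi)^{-1}(s(\gamma)-w^\xi(\gamma))$ at each $\gamma\in\dom(s)\setminus(b^\beta_\xi\cup\dom(q))$. By the regularity of $\lambda$, the union $q^\beta_\xi$ of the whole chain is a condition, and it satisfies~\eqref{robust}.

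\smallskip
\emph{Step 2: their lengths.} Fix distinct regular cardinals $\rho_\zeta$, for $\zeta<\nu$, lying strictly between $\nu$ and $\lambda$. For each $\beta$, the cardinals $\ell\in(m_0,\lambda)$ such that
\begin{equation*}
(\forall\xi<\ell)\bigl(|q^\beta_\xi|<\ell\ \wedge\ \ran(q^\beta_\xi)\subseteq K_\ell\bigr)
\end{equation*}
form a club in $\lambda$. Let $\ell_\beta$ be an element of this club with cofinality $\rho_{\chi(\beta)}$, and let $b^\beta=b^\beta_{\ell_\beta}$, so that $|b^\beta|\leq\ell_\beta$. For $i\in I$, define $t_{\beta,i}:b^\beta\longrightarrow K_{\ell_\beta}$ as follows: for $\xi<\ell_\beta$ and $\gamma\in\dom(q^\beta_\xi)$,
\begin{equation*}
t_{\beta,i}(\gamma)=
\begin{cases}
q^\beta_\xi(\gamma)&\text{if }i^\xi=i,\\
0&\text{otherwise.}
\end{cases}
\end{equation*}

\smallskip
\emph{Step 3: the definition of $F$.} Let $p$ be admissible. Then $|p|\leq\nu$, and the cardinals $\ell_\beta$, for $\beta\in\dom(p)$, are distinct because their cofinalities are. Let $F(p,i)$ have domain $\dom(p)\cup\bigcup_{\beta\in\dom(p)}b^\beta$, a set of size less than $\lambda$. On $\dom(p)$ it agrees with $p$. At any other point $\gamma$ of its domain it takes the value $t_{\beta,i}(\gamma)$, where $\beta$ has the least $\ell_\beta$ among the elements of $\dom(p)$ with $\gamma\in b^\beta$.

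\smallskip
\emph{Step 4: verification.} Let $p_k$, $i_k$, $c_k$, $w$ and $\beta$ be as in the statement, and put
\begin{align*}
Y&=\Bigl\{\alpha\in\bigcup_{k\leq n}\dom(p_k)\Bigm|\ell_\alpha<\ell_\beta\Bigr\},\\
m&=\sup(\{m_0\}\cup\{\ell_\alpha\mid\alpha\in Y\}),\\
X&=\bigcup_{k\leq n}\dom(p_k)\cup\bigcup_{\alpha\in Y}b^\alpha.
\end{align*}
As $|Y|\leq\nu<\cf(\ell_\beta)$, we have $m<\ell_\beta$, and hence $|X|\leq|m|<\ell_\beta$. By Step 3, for every $k\leq n$ and $\gamma\in b^\beta$,
\begin{equation}\label{alternative}
F(p_k,i_k)(\gamma)=t_{\beta,i_k}(\gamma),\quad\text{or else}\quad\gamma\in X\text{ and }F(p_k,i_k)(\gamma)\in K_m.
\end{equation}
The label $(i_0,c_0,w)$ occurs $\ell_\beta$ times in $[m,\ell_\beta)$, and the domains of the $q^\beta_\xi$ are pairwise disjoint. So some $\xi\in[m,\ell_\beta)$ with this label satisfies $\dom(q^\beta_\xi)\cap X=\varnothing$.

The function $u=\sum_{k\leq n}c_kF(p_k,i_k)$ is defined on all of $b^\beta$. On $\dom(q^\beta_\xi)$ the first alternative of~\eqref{alternative} holds for all $k$; since $i_k\neq i^\xi$ for $k>0$, it follows that $u$ agrees there with $c^\xi q^\beta_\xi$. On $b^\beta_\xi$, both alternatives give values in $M^\beta_\xi$, because $m\leq\xi$. Therefore~\eqref{robust} applies to $r=u\rest b^\beta_\xi$, and shows that $w+u$ meets $A_\beta$.
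\end{proof}

The lemma takes care of the coordinates in $\dom(p)$, but not of the new coordinates of $F(p,i)$. We will therefore apply it $\omega_1$ times in succession. The uncountable length ensures that finitely many such processes ending at the same level have many stages in common.

\begin{theorem}\label{inaccessible}
Let $\lambda$ be an inaccessible cardinal. Then the vector space of dimension $\lambda$ over $\F$ can be made into a nondiscrete nodec $P_\lambda$-group in which some vector space basis is dense.
\end{theorem}

\begin{proof}
Let $C$ be the club of uncountable strong limit cardinals below $\lambda$. For $\delta\in C$, let $R_\delta$ be the set of partial functions from $\delta$ to $\delta$, so that $|R_\delta|=2^\delta$. Let $G$ be the vector space with basis
\begin{equation*}
E=\{e_{\delta,\tau}\mid\delta\in C\wedge\tau\in R_\delta\},
\end{equation*}
and for $j\in C$ let $G_j$ be the span of those $e_{\delta,\tau}$ with $\delta<j$. Then $|G_j|\leq j$, and $G$ has dimension $\lambda$, so we may take $K=G$.

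For $j\in C$, call a condition $p$ \emph{$j$-small} if $|p|\leq j$, $\ran(p)\subseteq G_j$, and the sets $x_\beta\cap j$, for $\beta\in\dom(p)$, are distinct. Every condition is $j$-small for all sufficiently large $j\in C$. If $p$ is $j$-small, then
\begin{equation*}
\{(x_\beta\cap j,p(\beta))\mid\beta\in\dom(p)\}
\end{equation*}
is a partial function from $\wp(j)$ to $G_j$ of size at most $j$. There are at most $2^j$ such functions. Code them injectively by ordinals less than $2^j$, and let $\tp_j(p)$ be the code of the function displayed above. Notice that two $j$-small conditions with the same value of $\tp_j$ agree on their common domain.

By recursion on $\delta\in C$, we define a function $F_\delta$ and the values $h(e_{\delta,\tau})\in K^\theta$ for $\tau\in R_\delta$. At stage $\delta$, the linear map $h\rest G_\delta$ and the functions $F_j$, for $j\in C\cap\delta$, are known. Let $F_\delta$ be given by Lemma~\ref{simultaneous}, applied with
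\begin{equation*}
\nu=2^\delta,\qquad I=R_\delta,\qquad W=h[G_\delta],\qquad L=G_\delta,
\end{equation*}
and with a function $\chi$ such that $\chi(\beta)=\chi(\gamma)$ exactly when $x_\beta\cap\delta=x_\gamma\cap\delta$. All $\delta$-small conditions are admissible for these data.

If $\cf(\delta)>\omega$, a \emph{run of height $\delta$} is a sequence $\langle p_j\mid j\in d\rangle$ such that:
\begin{enumerate}
\item $d\subseteq C\cap\delta$ is closed and unbounded in $\delta$;
\item each $p_j$ is a $j$-small condition;
\item letting $\tau(j)=\tp_j(p_j)$ for $j\in d$, we have $F_j(p_j,\tau\rest j)\subseteq p_{j'}$ for all $j<j'$ in $d$.
\end{enumerate}
Here $\tau\rest j\in R_j$, since $\tau(i)<2^i<j$ for $i\in d\cap j$; in the same way $\tau\in R_\delta$. We call $\tau$ the \emph{record} of the run. There are no runs of height $\delta$ if $\cf(\delta)=\omega$. For $\tau\in R_\delta$, say that $\beta$ \emph{accepts} $(\delta,\tau)$ if there are a run $\langle p_j\mid j\in d\rangle$ of height $\delta$ with record $\tau$ and a $j\in d$ such that $\beta\in\dom(p_j)$. Define
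\begin{equation*}
h_\beta(e_{\delta,\tau})=
\begin{cases}
p_j(\beta)&\text{if $\beta$ accepts $(\delta,\tau)$, with $p_j$ as above,}\\
e_{\delta,\tau}&\text{otherwise.}
\end{cases}
\end{equation*}
The first value does not depend on the run or on $j$. Indeed, runs are increasing under inclusion, and two runs with the same record have the same index set $d$; for each $j\in d$ their $j$-th terms have the same value of $\tp_j$, and so agree on their common domain.

This completes the recursion. Two facts are immediate from the definition. First, $h(e_{\delta,\tau})$ extends every term of every run of height $\delta$ with record $\tau$. Second, $h_\beta(e_{\delta,\tau})\in G_\delta$ whenever $\beta$ accepts $(\delta,\tau)$, and consequently $h_\beta[G_j]\subseteq G_j$ for all $j\in C$ and all $\beta<\theta$.

We verify (a) of Lemma~\ref{criterion}. Given $p\in\PP$, we build a continuous increasing sequence $\langle j_\alpha\mid\alpha<\omega_1\rangle$ in $C$, along with $j_\alpha$-small conditions $p_{j_\alpha}$ and the values $\tau(j_\alpha)=\tp_{j_\alpha}(p_{j_\alpha})$. Choose $j_0$ so that $p_{j_0}=p$ is $j_0$-small. At a successor step, choose $j_{\alpha+1}>j_\alpha$ so that $F_{j_\alpha}(p_{j_\alpha},\tau\rest j_\alpha)$ is $j_{\alpha+1}$-small, and let this condition be $p_{j_{\alpha+1}}$. At a limit step, take the supremum $j_\alpha$ of the previous ordinals and the union of the previous conditions. This union is $j_\alpha$-small: it has size at most $j_\alpha$, its range lies in $G_{j_\alpha}$, and any two points of its domain lie in the domain of a single earlier term. We obtain a run of height $\delta=\sup_{\alpha<\omega_1}j_\alpha\in C$ with record $\tau$, and hence $e_{\delta,\tau}\in[p]$.

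Finally we verify (b). Let $g\in\ker(h_\beta)$ be nonzero, and write
\begin{equation*}
g=g'+\sum_{k\leq n}c_ke_{\delta,\tau_k},
\end{equation*}
where $\delta\in C$, $g'\in G_\delta$, the $\tau_k\in R_\delta$ are distinct and the $c_k$ are nonzero. Modulo $G_\delta$, the vector $h_\beta(g)=0$ equals the sum of the $c_ke_{\delta,\tau_k}$ over those $k$ for which $\beta$ does not accept $(\delta,\tau_k)$. The $e_{\delta,\tau_k}$ are linearly independent modulo $G_\delta$, so $\beta$ accepts every $(\delta,\tau_k)$. Let $\langle p^k_j\mid j\in d_k\rangle$ be runs witnessing this. In particular $\cf(\delta)>\omega$, so $\bigcap_{k\leq n}d_k$ is unbounded in $\delta$. Take $j$ in this intersection, large enough that $g'\in G_j$, that $\beta\in\dom(p^k_j)$ for all $k\leq n$, and that the functions $\tau_k\rest j$ are distinct. Then
\begin{equation*}
h(g)\supseteq h(g')+\sum_{k\leq n}c_kF_j(p^k_j,\tau_k\rest j),
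\end{equation*}
and the right-hand side meets $A_\beta$ by the choice of $F_j$. So (b) holds, and Lemma~\ref{criterion} finishes the proof.
\end{proof}

\begin{corollary}\label{main}
Suppose that there is an inaccessible cardinal, or that there is no inner model with a measurable cardinal. Then every sufficiently large abelian group has a nondiscrete nodec group topology.
\end{corollary}

\begin{proof}
In the first case, apply Theorem~\ref{inaccessible} and Lemma~\ref{transfer}. In the second case, the covering lemma of Dodd and Jensen~\cite{dodd-jensen} implies that $2^\kappa=\kappa^+$ for every singular strong limit cardinal $\kappa$, so Corollary~\ref{gchcorollary} applies with $\kappa=\beth_\omega$.
\end{proof}

\bigskip

We close with some remarks on what is left of the problem of Arhangel'skii and Collins. If every nodec group is discrete, then there are no inaccessible cardinals, $2^\kappa>\kappa^+$ for every infinite $\kappa$, and $\cofm>\omega_1$. The global failure of $\gch$ is consistent relative to large cardinals, by Foreman and Woodin~\cite{foreman-woodin}, so our hypotheses are not theorems of $\zfc$ unless those cardinals are inconsistent. One might hope to drop the assumption $\lambda^{<\lambda}=\lambda$ by letting $G$ have size $\lambda^{<\lambda}$. The following proposition shows that there is very little room for this.

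\begin{proposition}
Let $\lambda$, $\theta$ and $K$ be as at the beginning of Section 2. If $K^\theta$, with the $\lambda$-box topology, has a dense nodec subgroup, then $\lambda^{<\lambda}\leq\lambda^+$.
\end{proposition}

\begin{proof}
Let $G$ be such a subgroup, write $[p]=\{g\in G\mid p\subseteq g\}$, and suppose that $\lambda^\mu\geq\lambda^{++}$ for some cardinal $\mu<\lambda$. Let $B$ be a basis of the vector space $L=K^\mu$. Then $|B|=|L|\geq\lambda^{++}$, so we can fix a bijection $f:L\longrightarrow B$. Choose pairwise disjoint sets $J_\xi\subseteq\theta$ of size $\mu$, for $\xi<\lambda$. Identify each $K^{J_\xi}$ with $L$, and let $\pi_\xi:G\longrightarrow L$ be the projection.

Let $U$ consist of those $g\in G$ for which there are $\eta<\xi<\lambda$ such that $\eta$ is least with $\pi_\eta(g)\neq0$, and $\pi_\xi(g)=f(\pi_\eta(g))$. The set $U$ is open. It is also dense, because the domain of any condition is disjoint from $J_\xi$ for all sufficiently large $\xi$. Since $G$ is nodec, there is a condition $p$, with all of its values zero, such that the subgroup $[p]$ is contained in $U\cup\{0\}$. Fix $\eta$ with $J_\eta\cap\dom(p)=\varnothing$. For each $u\in B$, use the density of $G$ to pick $g_u\in[p]$ with $\pi_\eta(g_u)=u$ and $\pi_\zeta(g_u)=0$ for all $\zeta<\eta$. For distinct $u,v\in B$ we have $g_u-g_v\in U$, so there is a $\xi(u,v)<\lambda$ such that
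\begin{equation*}
\pi_{\xi(u,v)}(g_u-g_v)=f(u-v).
\end{equation*}

Take disjoint sets $S,T\subseteq B$ with $|S|=\lambda^+$ and $|T|=\lambda^{++}$. For each $v\in T$ there are distinct $u,u'\in S$ and a $\xi<\lambda$ such that $\xi(u,v)=\xi(u',v)=\xi$. There are only $\lambda^+$ triples $(u,u',\xi)$, so one of them works for two distinct $v,v'\in T$. By the additivity of $\pi_\xi$,
\begin{equation*}
f(u-v)+f(u'-v')=f(u'-v)+f(u-v').
\end{equation*}
The four terms are distinct elements of the basis $B$, which is a contradiction.
\end{proof}

Thus, where cardinal exponentiation grows quickly enough, a nodec $P_{\omega_1}$-group would have to look different from the ones built here.

\begin{question}
Is it consistent, relative to large cardinals, that every nodec $P_{\omega_1}$-group is discrete? Is it consistent that every nodec group is discrete?
\end{question}

\end{document}
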